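\documentclass{article}

\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Sph{\mathbb S}
\def\Z{\mathbb Z}
\def\dd{\mathrm d}
\def\e{\mathrm e}
\def\F{\mathscr F}
\def\HH{\mathcal H}
\def\Hrond{\mathscr H}
\def\hs{\mathfrak h}
\def\NN{\mathcal N}
\def\U{\mathscr U}
\def\Ces{\mathsf C}
\def\LL{\mathsf L}
\def\Sch{\mathfrak S}
\def\np{\#\sigma_{\rm p}(H)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator*{\slim}{s-lim}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Levinson's theorem in two dimensions:\\ down to the threshold of integrability}
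\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish Levinson's theorem for Schr\"odinger operators in the plane, with arbitrary obstructions at zero energy, for potentials in $\LL^1\cap\LL^q$, $q>1$, which satisfy a weak non-concentration condition at infinity. For potentials bounded by $\langle x\rangle^{-\rho}$, this replaces the condition $\rho>11$ of Alexander, Nguyen, Rennie and Richard by the optimal condition $\rho>2$. When there are finitely many bound states, we compute the wave operator modulo compact operators and obtain the theorem as an index formula. When there are infinitely many, we show that the spectral shift function tends to $-\infty$ at zero. No expansion of the perturbed resolvent is used.
\end{abstract}

\section{Introduction}

Levinson's theorem recovers the number $\np$ of eigenvalues of $H=-\Delta+V$, multiplicity included, from the scattering matrix $S(\lambda)$. In the plane the count is delicate, because an $s$-resonance, $p$-resonances and eigenfunctions may all be present at energy $0$. For exponentially decaying potentials, it was found in \cite{BGDW,BGD} that the $p$-resonances are counted like bound states and that the $s$-resonance is not counted. Alexander, Nguyen, Rennie and Richard \cite{ANRR} then derived this result from an index theorem for the wave operator. They obtained
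\begin{equation}\label{eq:old}
\frac1{2\pi i}\int_0^\infty\Tr\big(S(\lambda)^*S'(\lambda)\big)\,\dd\lambda+\frac1{4\pi}\int_{\R^2}V(x)\,\dd x+\dim(P_p)=-\np
\end{equation}
under the condition $|V(x)|\le C\langle x\rangle^{-\rho}$ with $\rho>11$. Here $\dim(P_p)$ is the number of $p$-resonances.

The only decay which is visible in \eqref{eq:old} is the integrability of $V$. Our purpose is to show that hardly anything more is needed, either for this equality or for the index theorem behind it.

Let us first review the related literature. The interpretation of Levinson's theorem as an index theorem is due to Kellendonk and Richard, see \cite{KR} and the survey \cite{Ric}. In two dimensions, the necessary formula for the wave operators was proved in \cite{RT} in the generic case, in \cite{RTZ} without $p$-resonances, and in \cite{ANRR} in general. These papers rely on the resolvent expansion of Jensen and Nenciu \cite{JN}, from which the condition $\rho>11$ is inherited. The later works \cite{A,AR,ACLR} treat all dimensions by trace formulas or spectral flow, for smooth compactly supported potentials. Fast decay is also assumed in the $\LL^p$-theory of the wave operators \cite{Yaj}; the recent paper \cite{CMY} requires $\rho>8$ when $p$-resonances are present. The Levinson theorem of \cite{JNW} allows a homogeneous tail of degree $-2$, but this tail is included in the comparison operator and the remainder decays fast. For slowly decaying potentials, the low energy scattering amplitude was studied in \cite{KMSW} under integrability conditions with logarithmic weights. Finally, in his study of partial waves for central potentials, Lin \cite{Lin} expressed the expectation that finiteness of the number of bound states should be the only real requirement. Our results support this expectation, without any symmetry.

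The following hypothesis is in force throughout the paper.

\begin{Assumption}\label{ass}
The potential $V$ is real, belongs to $\LL^1(\R^2)\cap\LL^q(\R^2)$ for some $q>1$, and satisfies
\begin{equation}\label{eq:ass}
\lim_{|x|\to\infty}\int_{|x-y|<|x|/2}\ln\Big(\frac{|x|}{|x-y|}\Big)\,|V(y)|\,\dd y=0 .
\end{equation}
\end{Assumption}

Condition \eqref{eq:ass} prevents $V$ from concentrating on sets which are very small compared to their distance to the origin. As shown in the Appendix, it holds for $V\in\LL^1\cap\LL^q$ as soon as $V(x)=O(|x|^{-2})$ at infinity, or $|V|$ has an integrable radial majorant, or $\ln(2+|x|)V$ is integrable. In particular, every $\rho>2$ is allowed, and so is the bound $|V(x)|\le C\langle x\rangle^{-2}\ln(2+|x|)^{-\gamma}$ for every $\gamma>1$. Neither range can be enlarged, since $\int V$ may diverge for $\rho=2$ or $\gamma=1$.

To describe the results, let $\NN$ be the space of continuous distributional solutions of $\Delta\psi=V\psi$ which are $O(|x|^{-1})$ at infinity, and set
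$$
d(\psi):=\int_{\R^2}x\,V(x)\psi(x)\,\dd x\in\C^2,\qquad\psi\in\NN .
$$
We shall see that $d(\psi)=0$ if and only if $\psi\in\ker(H)$. The other elements of $\NN$ are the $p$-resonances. We write $P_p$ for the orthogonal projection in $\hs:=\LL^2(\Sph)$ onto the space of functions $\omega\mapsto\omega\cdot d(\psi)$ with $\psi\in\NN$. Its rank $\dim(P_p)$ is $0$, $1$ or $2$.

Suppose first that $H$ has finitely many eigenvalues. This is automatic if $\ln(2+|x|)V$ is integrable, hence if $\rho>2$: see \cite{Sol,Sha} for the negative eigenvalues, and Sections \ref{sec:prelim} and \ref{sec:zero} for the others. We prove in Theorem \ref{thm:wave} that $S(\lambda)-1\to0$ in trace norm as $\lambda\searrow0$, and that the wave operator is given in the spectral representation of $-\Delta$ by
\begin{equation}\label{eq:introW}
\F_0W_-\F_0^*=W_S-\Ces\otimes P_p+K,\qquad
W_S:=1+\tfrac12\big(1-\tanh(\pi A_+)\big)\big(S(L)-1\big).
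\end{equation}
In this formula $K$ is compact, $A_+$ generates the dilations of $\LL^2(\R_+)$, $L$ is multiplication by the energy, and $\Ces$ is a Ces\`aro operator which does not depend on $V$. Taking Fredholm indices gives
$$
\Index(W_S)+\dim(P_p)=-\np .
$$

Assumption \ref{ass} also allows infinitely many eigenvalues. Our main result, Theorem \ref{thm:main}, covers both situations. It states that the equality
\begin{equation}\label{eq:main}
\frac1{2\pi}\Big[\arg\det S(\lambda)\Big]_{\lambda=0}^{\lambda=\infty}+\frac1{4\pi}\int_{\R^2}V(x)\,\dd x+\dim(P_p)=-\np
\end{equation}
always holds in $\Z\cup\{-\infty\}$, for any continuous determination of the argument. When $S$ is continuously differentiable in trace norm, the first term is the integral in \eqref{eq:old}.

The proof of \cite{ANRR} is not available in this setting, since the coefficients of the resolvent expansion involve moments of $V$ which need not exist. We estimate instead the generalized eigenfunctions directly, by a compactness argument on two scales. On the scale $|x|\sim1$ they are governed by $\NN$. On the scale $|x|\sim\lambda^{-1/2}$ the potential shrinks to a point, and can only survive as a point interaction. Now, every non-trivial point interaction in the plane has a negative eigenvalue, and such a limit is impossible if the negative eigenvalues of $H$ do not accumulate at $0$. In this way the $s$-wave is controlled without being analysed, and $s$-resonances never have to be defined.

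The link between scaling and point interactions, and the fact just quoted, are classical \cite[Chap.~I.5]{AGHH}. The new part of the work consists of the estimates of Sections \ref{sec:zero} and \ref{sec:low} and of the factorization in Lemma \ref{lem:fact}. From there on we follow the strategy of \cite{RT,ANRR}. In particular, the commutator argument comes from \cite{RT}, while the extraction of the $p$-resonance term and the splitting of the index come from \cite{ANRR}, where some of the manipulations are credited to \cite{Yaj}. We do not know whether \eqref{eq:ass} can be removed, possibly with a wider definition of $p$-resonances.

\medskip
\noindent{\bf Notations:} We write $\R_+:=(0,\infty)$, $\langle x\rangle:=(1+|x|^2)^{1/2}$, $\ln_+:=\max(\ln,0)$ and $\HH:=\LL^2(\R^2)$, and $\HH^s$ denotes the Sobolev space of order $s$. Scalar products are linear in the second argument. The trace class and the Hilbert--Schmidt class are $\Sch_1$ and $\Sch_2$. An operator-valued function and the corresponding multiplication operator are denoted by the same letter, and identity factors in tensor products are often omitted. Constants $C$ may depend on $V$. We fix a real $\chi\in C_{\rm c}^\infty(\R^2)$ with $\chi(x)=1$ for $|x|\le1$ and $\chi(x)=0$ for $|x|\ge2$. Without loss of generality, $q\le3/2$ and $V\ne0$.

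\section{Preliminaries}\label{sec:prelim}

This section collects the facts which do not depend on the behaviour of $H$ at energy $0$.

\subsection{Free operator}

Let $H_0:=-\Delta$, $R_0(z):=(H_0-z)^{-1}$ and $\Hrond:=\LL^2(\R_+;\hs)$. We always write $\lambda=k^2$, and we set $e_{k,\omega}(x):=\e^{ik\omega\cdot x}$ for $\omega\in\Sph$. The formula
$$
[\F_0(\lambda)f](\omega):=c_*\int_{\R^2}\overline{e_{k,\omega}(x)}\,f(x)\,\dd x,\qquad c_*:=2^{-3/2}\pi^{-1},
$$
makes sense for $f\in\LL^1$, and defines the unitary map $\F_0:\HH\to\Hrond$ with $\F_0H_0\F_0^*=L$.

For $k\neq0$ with $\im k\ge0$ we set $G_k(r):=\frac i4H_0^{(1)}(kr)$, and we set $G_0(r):=-\frac1{2\pi}\ln r$. These functions are also regarded as radial functions on $\R^2$. The operator $R_0(k^2)$ is convolution with $G_k$, the boundary value from above being understood for $k>0$. The expansions of the Hankel function at $0$ and at $\infty$ give the following properties.
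\begin{itemize}
\item[(G1)] $|G_k(r)|\le C\big(\ln_+\frac1{|k|r}+\langle |k|r\rangle^{-1/2}\big)$ for $k\ne0$.
\item[(G2)] The function $r\mapsto G_1(r)+\frac1{2\pi}\ln\min(r,1)$ is bounded and Lipschitz on $\R_+$.
\item[(G3)] For $k>0$ one has $G_k(x)=G_0(x)+g(k)+E(kx)$. Here $g(k)$ is a constant, $E\in C^1(\R^2)$, $E(0)=0$, $\nabla E(0)=0$, and
$|\nabla E(x)-\nabla E(y)|\le C\min(1,|x-y|)^{3/4}$.
\item[(G4)] For $\kappa>0$ one has $G_{i\kappa}>0$ and $G_{i\kappa}-G_0\in C^1(\R^2)$. The value of this difference at $0$ is $-\frac1{2\pi}\ln\kappa$ plus a real constant.
\end{itemize}

The unitary map $\U:\LL^2(\R_+)\to\LL^2(\R)$, $[\U f](t):=\e^{t/2}f(\e^t)$, transforms $A_+$ into $D:=-i\frac{\dd}{\dd t}$. It transforms the kernel $(\mu-\lambda)^{-1}$ into convolution with $(2\sinh(t/2))^{-1}$, whose principal value is the multiplier $-i\pi\tanh(\pi D)$. Hence, as in \cite{RT},
\begin{equation}\label{eq:Pi}
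\Pi:=\tfrac12\big(1-\tanh(\pi A_+)\big)\quad\hbox{has the kernel}\quad\frac1{2\pi i}\,\frac1{\mu-\lambda-i0}.
\end{equation}
We shall use two standard compactness criteria. Let $a$ be a norm continuous function on $[0,\infty]$ whose values are compact operators between two Hilbert spaces.
\begin{itemize}
\item[(K1)] The operator $a\Pi-\Pi a$ is compact.
\item[(K2)] If $a(0)=a(\infty)=0$, and if $b\in\LL^\infty(\R)$ tends to $0$ at $\pm\infty$, then $a\,b(A_+)$ and $b(A_+)\,a$ are compact.
\end{itemize}
For scalar $a$ see \cite[Sec.~4.1]{ABG}. The general case follows by approximating $a$ uniformly by finite sums of scalar functions multiplied by rank one operators.

\subsection{Perturbed operator}

Let $H$ be the form sum $H_0+V$, with form domain $\HH^1$ and resolvent $R(z)$. We write $V=uv^2$ with $v:=|V|^{1/2}$ and $u(x)\in\{\pm1\}$, and we set
$$
M(z):=u+vR_0(z)v,\qquad N(\lambda):=\F_0(\lambda)v .
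$$
For $\im z>0$ one has
\begin{equation}\label{eq:res}
R(z)=R_0(z)-R_0(z)vM(z)^{-1}vR_0(z).
\end{equation}
The next statement combines \cite[Thm.~1.3 and Prop.~1.4]{IS}, the main result of \cite{KT}, and \cite[Thm.~13 and Lem.~12]{FS}.

\begin{Theorem}\label{thm:known}
Let $V\in\LL^q(\R^2;\R)$ with $1<q\le3/2$. Then $H$ is bounded from below, its essential spectrum is $[0,\infty)$, and it has no positive eigenvalue and no singular continuous spectrum. The wave operators $W_\pm:=\slim_{t\to\pm\infty}\e^{itH}\e^{-itH_0}$ exist and are complete. The functions $M(z)$ and $M(z)^{-1}$ extend norm continuously from $\{\im z>0\}$ to $\{\im z>0\}\cup\R_+$.
\end{Theorem}

The boundary values are denoted by $M(\lambda)$ and $M(\lambda)^{-1}$. The operator $\F_0W_+^*W_-\F_0^*$ is then multiplication by
\begin{equation}\label{eq:S}
S(\lambda)=1-2\pi i\,N(\lambda)B(\lambda),\qquad B(\lambda):=M(\lambda)^{-1}N(\lambda)^*,
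\end{equation}
see \cite[Chap.~5]{Yaf92} and the section on the scattering matrix in \cite{FS}.

\begin{Lemma}\label{lem:high}
One has $\|vR_0(z)v\|_{\Sch_2}\to0$ as $|z|\to\infty$ with $\im z\ge0$. The function $N:[0,\infty)\to\Sch_2$ is bounded and continuous, and $\|N(\lambda)\|\to0$ as $\lambda\to\infty$. The function $S-1:\R_+\to\Sch_1$ is continuous, and
$$
\lim_{\lambda\to\infty}\|S(\lambda)-1\|_{\Sch_2}=0,\qquad\lim_{\lambda\to\infty}\Tr\big(S(\lambda)-1\big)=-\frac i2\int V .
$$
\end{Lemma}

\begin{proof}
By H\"older's inequality, $|V(x)|\,\big(1+\ln_+\frac1{|x-y|}\big)^2\,|V(y)|$ is integrable. The first claim thus follows from (G1) and dominated convergence, and it implies that $M(\lambda)^{-1}\to u$ in norm. The kernel of $N(\lambda)$ is continuous in $\lambda$ and has modulus $c_*v(x)$. Moreover $\pi N(\lambda)^*N(\lambda)=\im M(\lambda)\to0$. The claims about $S$ now follow from \eqref{eq:S} and from the equality $\Tr\big(N(\lambda)uN(\lambda)^*\big)=\frac1{4\pi}\int V$.
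\end{proof}

\section{Solutions at zero energy}\label{sec:zero}

We now study the space $\NN$, and the error which is made when its elements are used as approximate solutions at a small positive energy. Condition \eqref{eq:ass} enters only through the quantities
$$
\Lambda(x,y):=1+\ln_+\frac{\langle x\rangle}{|x-y|},\qquad
\delta(R):=\sup_{x\in\R^2}\int_{|y|\ge R}\Lambda(x,y)\,|V(y)|\,\dd y .
$$

\begin{Lemma}\label{lem:delta}
One has $\delta(0)<\infty$ and $\lim_{R\to\infty}\delta(R)=0$.
\end{Lemma}

\begin{proof}
Given $\varepsilon>0$, choose $R_1\ge1$ such that the integral in \eqref{eq:ass} is at most $\varepsilon$ for $|x|\ge R_1$. For these $x$ one has $\Lambda(x,y)\le C+1_{\{|x-y|<|x|/2\}}\ln\frac{|x|}{|x-y|}$. For the other $x$ one has $\Lambda(x,y)\le C_\varepsilon+\ln_+\frac1{|x-y|}$. H\"older's inequality then gives
$\delta(R)\le\varepsilon+C_\varepsilon\big(\|1_{\{|y|\ge R\}}V\|_1+\|1_{\{|y|\ge R\}}V\|_q\big)$.
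\end{proof}

For $k\in[0,1]$, with the convention $1/0=\infty$, we set
$$
w_k(x):=\min\big(\langle x\rangle,1/k\big)^{1/2},\qquad
[T_k\varphi](x):=\int\big[G_k(|x-y|)-G_k(\langle x\rangle)\big]V(y)\varphi(y)\,\dd y .
$$
Note that $w_k\geq1$ and that
\begin{equation}\label{eq:GT}
G_k*(V\varphi)=T_k\varphi+\Big(\int V\varphi\Big)\,G_k(\langle\cdot\rangle).
\end{equation}

\begin{Lemma}\label{lem:kernel}
Uniformly in $k\in[0,1]$ one has
$$
w_k(x)\,\big|G_k(|x-y|)-G_k(\langle x\rangle)\big|\le C\Lambda(x,y)\,w_k(y).
$$
In particular, $\|w_kT_k\varphi\|_\infty\le C\delta(R)\|w_k\varphi\|_\infty$ if $\varphi$ vanishes on $\{|y|<R\}$, for any $R\geq0$.
\end{Lemma}

\begin{proof}
Put $r:=\min(|x-y|,1/k)$ and $s:=w_k(x)^2$. Since $\big||x-y|-\langle x\rangle\big|\le2\langle y\rangle$, we have $|r-s|\le2w_k(y)^2$, and (G2) gives
$$
\big|G_k(|x-y|)-G_k(\langle x\rangle)\big|\le|\ln(r/s)|+C\min(1,k\langle y\rangle).
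$$
The last term vanishes for $k=0$. For $k>0$ one has
$w_k(x)\min(1,k\langle y\rangle)\le k^{-1/2}\min(1,k\langle y\rangle)^{1/2}=w_k(y)$.
If $r\ge s/2$, then $|\ln(r/s)|\le C|r/s-1|^{1/2}\le Cw_k(y)/w_k(x)$. If $r<s/2$, then $w_k(x)\le2w_k(y)$ and $r=|x-y|$, so that $|\ln(r/s)|\le\Lambda(x,y)$.
\end{proof}

For rapidly decaying potentials, the behaviour described in the next statement is known from \cite{JN}.

\begin{Proposition}\label{prop:zero}
Let $\psi$ be a continuous solution of $\Delta\psi=V\psi$ with $\psi(x)=O(|x|^{-1/2})$. Then $\psi\in\NN$, $\int V\psi=0$, $\psi=-G_0*(V\psi)=-T_0\psi$, and
\begin{equation}\label{eq:dipole}
\psi(x)=-\frac{x\cdot d(\psi)}{2\pi|x|^2}+o(|x|^{-1})\qquad\hbox{as }|x|\to\infty .
\end{equation}
If $d(\psi)=0$, then $\psi(x)=O(|x|^{-2})$. In addition, $\ker(H)=\{\psi\in\NN\mid d(\psi)=0\}$.
\end{Proposition}

\begin{proof}
(i) By \eqref{eq:GT} and Lemma \ref{lem:kernel}, the harmonic function $\psi+G_0*(V\psi)$ is equal to $(\int V\psi)\,G_0(\langle x\rangle)+O(\langle x\rangle^{-1/2})$. It is constant by Liouville's theorem. Therefore $\int V\psi=0$, and the constant is $0$. In particular,
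$$
\psi(x)=\frac1{2\pi}\int\ln\Big(\frac{|x-y|}{|x|}\Big)V(y)\psi(y)\,\dd y,\qquad x\neq0.
$$

(ii) Let $|x|\ge1$ and write $t:=|y|/|x|$. We claim that a bounded function $F\ge0$ which satisfies, for some $\theta>0$ and all such $x$,
\begin{equation}\label{eq:boot}
F(x)\le C\int\Lambda(x,y)\min(1,t)^\theta\,|V(y)|\,F(y)\,\dd y
\end{equation}
is $O(|x|^{-\theta})$. Indeed, let $b_\nu:=\sup_{x\in\R^2}\min(|x|,\nu)^\theta F(x)$, which is finite. We use the inequality $\min(|x|,\nu)\min(1,t)\le\min(|y|,\nu)$ and split the integral at $|y|=R$. This gives
$$
b_\nu\le\big(1+CR^\theta\delta(0)\big)\|F\|_\infty+C\delta(R)\,b_\nu .
$$
If $R$ is chosen with $C\delta(R)\le1/2$, we obtain a bound on $b_\nu$ which does not depend on $\nu$.

(iii) One has
$$
\Big|\ln\frac{|x-y|}{|x|}\Big|\le C\Lambda(x,y)\,t^{1/2}\min(1,t)^{1/2},\qquad
\Big|\ln\frac{|x-y|}{|x|}+\frac{x\cdot y}{|x|^2}\Big|\le C\Lambda(x,y)\,t\min(1,t).
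$$
For $t\le1/2$ this is Taylor's formula, and for $t>1/2$ it follows from $-\Lambda(x,y)\le\ln\frac{|x-y|}{|x|}\le\ln(1+t)$. The first inequality shows that $F=|x|^{1/2}|\psi|$ satisfies \eqref{eq:boot} with $\theta=1/2$. Thus $\psi\in\NN$. The second one gives
$$
|x|\,\Big|\psi(x)+\frac{x\cdot d(\psi)}{2\pi|x|^2}\Big|\le C\int\Lambda(x,y)\min(1,t)\,|V(y)|\,|y|\,|\psi(y)|\,\dd y .
$$
The right-hand side is $O\big(R/|x|+\delta(R)\big)$ for every $R$, which proves \eqref{eq:dipole}. If $d(\psi)=0$, the same inequality is \eqref{eq:boot} for $F=|x||\psi|$ and $\theta=1$, so that $\psi(x)=O(|x|^{-2})$. In that case $\psi\in\HH$ and $\Delta\psi\in\LL^q\subset\HH^{-1}$. Hence $\psi\in\HH^1$ and $H\psi=0$.

(iv) Conversely, let $\psi\in\ker(H)$. By the Sobolev embedding, $V\psi\in\LL^s$ for some $s>1$. Since $G_i\in\LL^r$ for all $r\in[1,\infty)$, the function $\psi=G_i*(\psi-V\psi)$ is bounded and continuous. Green's formula on a disc of radius $r$ reads
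$$
\psi(x)=\frac1{2\pi}\int_\Sph\psi(x+r\omega)\,\dd\omega-\frac1{2\pi}\int_{|x-y|<r}\ln\Big(\frac r{|x-y|}\Big)V(y)\psi(y)\,\dd y .
$$
We average over $r\in(0,|x|/2)$ with respect to $r\,\dd r$, and apply the Cauchy--Schwarz inequality to the first term. For $b(R):=R\sup_{|x|\ge R}|\psi(x)|$ this yields $b(2R)\le C\|\psi\|_\HH+\delta(R)b(R)$. Hence $b$ is bounded, and $\psi\in\NN$. Finally, \eqref{eq:dipole} and $\psi\in\HH$ force $d(\psi)=0$.
\end{proof}

\begin{Lemma}\label{lem:compact}
Let $k_\nu\in[0,1]$ tend to $0$, and let $\varphi_\nu$ be continuous functions such that
$$
\|w_{k_\nu}\varphi_\nu\|_\infty\le1,\qquad\|\varphi_\nu+T_{k_\nu}\varphi_\nu\|_\infty\to0,\qquad\int V\varphi_\nu\to0 .
$$
Then a subsequence converges locally uniformly to some $\varphi\in\NN$. If $\varphi=0$, then $\|w_{k_\nu}T_{k_\nu}\varphi_\nu\|_\infty\to0$ along this subsequence.
\end{Lemma}

\begin{proof}
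Let $1_R$ be the characteristic function of $\{|y|<R\}$. By Lemma \ref{lem:kernel} and (G3), on any compact set one has
$$
|T_{k_\nu}\varphi_\nu-T_0(1_R\varphi_\nu)|\le C\delta(R)+o(1)\qquad\hbox{as }\nu\to\infty .
$$
For fixed $R$, the functions $T_0(1_R\varphi_\nu)$ are locally bounded and equicontinuous, because $x\mapsto1_R\,G_0(x-\cdot)$ is continuous with values in $\LL^{q/(q-1)}$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $T_{k_\nu}\varphi_\nu$, and therefore of $\varphi_\nu$, converges locally uniformly. The limit $\varphi$ of $\varphi_\nu$ satisfies $|\varphi|\le\langle\cdot\rangle^{-1/2}$, $\varphi=-T_0\varphi$ and $\int V\varphi=0$. By \eqref{eq:GT} it solves $\Delta\varphi=V\varphi$, and by Proposition \ref{prop:zero} it belongs to $\NN$. The last claim follows from
$\|w_{k_\nu}T_{k_\nu}\varphi_\nu\|_\infty\le C\delta(R)+C\|w_01_R\varphi_\nu\|_\infty$.
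\end{proof}

\begin{Corollary}\label{cor:finite}
The space $\NN$ is finite-dimensional.
\end{Corollary}

\begin{proof}
Otherwise there exist $\varphi_\nu\in\NN$ with $\|w_0\varphi_\nu\|_\infty=1$ which vanish at the first $\nu$ points of a fixed dense sequence in $\R^2$. Lemma \ref{lem:compact} applies with $k_\nu=0$, and the limit is $0$. This contradicts $\|w_0T_0\varphi_\nu\|_\infty=\|w_0\varphi_\nu\|_\infty=1$.
\end{proof}

Set $n:=\dim(\NN)$ and $n_p:=\dim(P_p)$. The space $\NN$ is invariant under complex conjugation, and the product of an element of $\NN$ with an element of $\ker(H)$ is integrable. We can thus fix a basis $\psi_1,\dots,\psi_n$ of real functions such that
\begin{itemize}
\item the vectors $d_j:=d(\psi_j)$ with $j\le n_p$ are orthonormal in $\R^2$,
\item for $l>n_p$ one has $d_l:=d(\psi_l)=0$, and $\int\psi_j\psi_l=\delta_{jl}$ for all $j$.
\end{itemize}
With this choice, $P_p$ has the kernel $\frac1\pi\sum_j(\omega\cdot d_j)(\omega'\cdot d_j)$. For $k\in(0,1)$ we also set
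$$
f_j:=V\psi_j,\qquad h_j:=\psi_j+G_k*f_j,\qquad\varpi_k(x):=\sqrt k\,w_k(x)=\min(1,k\langle x\rangle)^{1/2}.
$$
Recall that $\int f_j=0$ and $|f_j|\le C\langle\cdot\rangle^{-1}|V|$, and that $|f_j|\le C\langle\cdot\rangle^{-2}|V|$ if $j>n_p$.

\begin{Lemma}\label{lem:h}
The following estimates hold as $k\searrow0$, for every $j$.
\begin{itemize}
\item[(a)] If $l\le n_p$, then $h_l(0)=o(k)$, $|h_l-h_l(0)|\le Ck\varpi_k$, and
$\int f_jh_l=\frac1{4\pi}k^2|\ln k|\big(\delta_{jl}+o(1)\big)$.
\item[(b)] If $l>n_p$, then $\|h_l\|_\infty\le Ck^{7/4}$ and $\int f_jh_l=k^2\big(\delta_{jl}+o(1)\big)$.
\end{itemize}
\end{Lemma}

\begin{proof}
By (G3) and Proposition \ref{prop:zero},
$$
h_l(x)=\int\big[E(kx-ky)-E(kx)\big]f_l(y)\,\dd y=-k\int_0^1\!\!\int y\cdot\nabla E(kx-sky)\,f_l(y)\,\dd y\,\dd s .
$$
The relation $h_l(0)=o(k)$ follows by dominated convergence, and the bound on $h_l-h_l(0)$ from the H\"older estimate in (G3). If $d_l=0$, we may subtract $\nabla E(kx)$ from $\nabla E(kx-sky)$ in the last integral, which gives $\|h_l\|_\infty\le Ck^{7/4}$.

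Put $\varepsilon:=k$ in case (a) and $\varepsilon:=k^{7/4}$ in case (b). Then $|h_l|\le C\varepsilon$ everywhere, and $|\psi_l|\le C\varepsilon$ for $k|x|\ge1/2$. Since $\Delta h_l=k^2(\psi_l-h_l)$, the interior gradient estimate for Poisson's equation on discs of radius $1/(2k)$ gives $|\nabla h_l|\le Ck\varepsilon$ for $k|x|\ge1$. We now test the equation $\Delta\psi_j=f_j$ against $\chi_kh_l$, where $\chi_k:=\chi(k\,\cdot)$:
$$
\int f_j\chi_kh_l=\int\psi_j\big[k^2\chi_k(\psi_l-h_l)+2\nabla\chi_k\cdot\nabla h_l+h_l\Delta\chi_k\big].
$$
As $\int_{k|x|\le2}|\psi_j|\le C/k$ and $\int_{k|x|\ge1}|f_j|\le Ck$, we obtain
$$
\int f_jh_l=k^2\int\chi_k\psi_j\psi_l+O(k\varepsilon).
$$
By \eqref{eq:dipole}, the integral on the right equals $\frac1{4\pi}|\ln k|\big(d_j\cdot d_l+o(1)\big)$, which proves (a). In case (b) this integral converges to $\int\psi_j\psi_l=\delta_{jl}$.
\end{proof}

\section{Generalized eigenfunctions at low energy}\label{sec:low}

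In this section and in the next one we assume that $\np<\infty$. This hypothesis is used only in the following lemma, which excludes a point interaction in the scaling limit.

\begin{Lemma}\label{lem:point}
Let $k_\nu>0$ tend to $0$, set $V_\nu(x):=k_\nu^{-2}V(x/k_\nu)$, and let $\Psi_\nu$ be continuous solutions of $(-\Delta+V_\nu-1)\Psi_\nu=0$ on $\R^2$. Suppose that $\Psi_\nu\to\Psi:=\sigma e_{1,\omega}-mG_1$ in $\LL^2_{\rm loc}(\R^2)$, with $\sigma,m\in\C$ and $\omega\in\Sph$. Then $m=0$.
\end{Lemma}

\begin{proof}
Suppose that $m\ne0$. After dividing by $-m$ and taking real parts, we are in the following situation: $\Psi_\nu$ and $\Psi$ are real, $(\Delta+1)\Psi=0$ outside the origin, and $\Psi-G_0\in C^1(\R^2)$. By (G4), we can choose $\kappa>0$ such that the $C^1$ function $\Psi-G_{i\kappa}$ vanishes at the origin.

The operator $H_\nu:=-\Delta+V_\nu$ is unitarily equivalent to $k_\nu^{-2}H$. Since $H$ has finitely many negative eigenvalues, $\|(H_\nu+\kappa^2)^{-1}\|\le\kappa^{-2}$ for large $\nu$. Fix a non-zero $F\in C_{\rm c}^\infty(\R^2)$ with $F\ge0$, and set $U_\nu:=(H_\nu+\kappa^2)^{-1}F$. Along a subsequence, these real functions converge weakly in $\HH$ to some $U$.

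Let us identify $U$. For a compact set $\Omega\subset\R^2\setminus\{0\}$ and $x,y\in\Omega$, one has $G_i(x-y)\le C_\Omega\Lambda(x/k_\nu,y/k_\nu)$. Schur's test therefore gives
$$
\big\|1_\Omega|V_\nu|^{1/2}R_0(-1)|V_\nu|^{1/2}1_\Omega\big\|
\le\sup_{x\in\Omega}\int_\Omega G_i(x-y)|V_\nu(y)|\,\dd y
\le C_\Omega\,\delta\big({\rm dist}(0,\Omega)/k_\nu\big).
$$
In other words, $\int_\Omega|V_\nu||f|^2\le o(1)\|f\|^2_{\HH^1}$ uniformly in $f$. For real $\eta\in C_{\rm c}^\infty(\R^2\setminus\{0\})$, the identity
$$
\|\nabla(\eta U_\nu)\|^2+\int(V_\nu+\kappa^2)\eta^2U_\nu^2=\int\eta^2U_\nu F+\int|\nabla\eta|^2U_\nu^2
$$
then shows that $\eta U_\nu$ is bounded in $\HH^1$. Consequently $U_\nu\to U$ weakly in $\HH^1_{\rm loc}(\R^2\setminus\{0\})$. By the Cauchy--Schwarz inequality, we also get $V_\nu U_\nu\to0$ in $\LL^1_{\rm loc}(\R^2\setminus\{0\})$. The distribution $(-\Delta+\kappa^2)U-F\in\HH^{-2}$ is thus supported at the origin, and so it is a multiple $\gamma$ of the Dirac mass. Hence $U=G_{i\kappa}*F+\gamma G_{i\kappa}$. By the choice of $\kappa$, this can be written as
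\begin{equation}\label{eq:U}
U=\gamma\Psi+\widetilde U,\qquad\widetilde U\in C^1(\R^2),\qquad\widetilde U(0)=(G_{i\kappa}*F)(0)>0 .
\end{equation}

Since $\Delta\Psi_\nu\in\LL^q_{\rm loc}$, one has $\Psi_\nu\in\HH^1_{\rm loc}$. We test the equation for $U_\nu$ against $\chi\Psi_\nu$ and the equation for $\Psi_\nu$ against $\chi U_\nu$. In the difference the potential cancels, and we find
$$
\int\chi\Psi_\nu\big(F-(1+\kappa^2)U_\nu\big)=\int\Psi_\nu\big(2\nabla\chi\cdot\nabla U_\nu+U_\nu\Delta\chi\big).
$$
As $\nabla\chi$ vanishes near the origin, we can pass to the limit. With $J:=\Psi\nabla U-U\nabla\Psi$, the result is
$$
\int\chi\Psi\big(F-(1+\kappa^2)U\big)=\int\nabla\chi\cdot J .
$$
Outside the origin one has ${\rm div}J=-\Psi\big(F-(1+\kappa^2)U\big)$. The integral of ${\rm div}(\chi J)$ over $\R^2\setminus\{0\}$ therefore vanishes, which means that the flux of $J$ through the circle $\{|x|=r\}$ tends to $0$ as $r\searrow0$. On the other hand, \eqref{eq:U} gives $J=\Psi\nabla\widetilde U-\widetilde U\nabla\Psi$. Since $\Psi-G_0$ is $C^1$, the flux tends to $\widetilde U(0)>0$. This is a contradiction.
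\end{proof}

For $k>0$ and $\omega\in\Sph$, the generalized eigenfunction is defined by
$$
\psi_{k,\omega}:=e_{k,\omega}-G_k*\big(vM(k^2)^{-1}ve_{k,\omega}\big).
$$
Multiplication by $v$ maps $\HH$ continuously into $\LL^1\cap\LL^s$ for some $s>1$. By (G1), the function $\psi_{k,\omega}$ is thus bounded and continuous, and its value at any point is continuous in $(k,\omega)$. The definition of $M$ gives
\begin{equation}\label{eq:LS}
M(k^2)^{-1}ve_{k,\omega}=uv\psi_{k,\omega},\qquad\psi_{k,\omega}+G_k*(V\psi_{k,\omega})=e_{k,\omega}.
\end{equation}

Fix points $x_1,\dots,x_n$ such that evaluation at these points is an isomorphism from $\NN$ to $\C^n$. For $k<1$ there is then a unique decomposition
\begin{equation}\label{eq:dec}
\psi_{k,\omega}=\varphi_{k,\omega}+\frac1{k|\ln k|}\sum_{j=1}^na_j(k,\omega)\,\psi_j,\qquad
\varphi_{k,\omega}(x_1)=\dots=\varphi_{k,\omega}(x_n)=0 .
\end{equation}
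We also set $m(k,\omega):=\int V\varphi_{k,\omega}$. The next statement is our substitute for a resolvent expansion.

\begin{Proposition}\label{prop:low}
As $k\searrow0$ one has, uniformly in $\omega\in\Sph$,
$$
\|v\varpi_k\varphi_{k,\omega}\|_\HH\to0,\qquad m(k,\omega)\to0,\qquad a_j(k,\omega)\to4\pi i\,\omega\cdot d_j .
$$
\end{Proposition}

\begin{proof}
We drop $k$ and $\omega$ from the notation for $e$, $\varphi$, $m$ and $a_j$. All the estimates below are uniform in $\omega$. They are expressed in terms of the finite quantity
$$
\Sigma:=1+\|\varpi_k\varphi\|_\infty+|m|+\sum_j|a_j|,
$$
which is shown to be bounded in the last step.

(i) By \eqref{eq:GT}, \eqref{eq:LS} and \eqref{eq:dec},
\begin{equation}\label{eq:phi}
\varphi+T_k\varphi=e-m\,G_k(\langle\cdot\rangle)-\frac1{k|\ln k|}\sum_ja_jh_j .
\end{equation}
In the supremum norm, the last term is $O(\Sigma/|\ln k|)$ by Lemma \ref{lem:h}, and the whole right-hand side is $O(\Sigma|\ln k|)$. Thus, along any sequence $(k_\nu,\omega_\nu)$ with $k_\nu\to0$, the functions $\sqrt k\,\varphi/\Sigma$ satisfy the hypotheses of Lemma \ref{lem:compact}. The limit provided by this lemma belongs to $\NN$ and vanishes at $x_1,\dots,x_n$, so it is $0$. Since the sequence was arbitrary, $\|\varpi_kT_k\varphi\|_\infty=o(\Sigma)$, and $\varpi_k\varphi/\Sigma\to0$ locally uniformly. Using \eqref{eq:phi} and the bound $|\varpi_k\varphi|\le\Sigma$, we deduce that
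\begin{equation}\label{eq:step1}
\big\|\varpi_k\big(\varphi-e+m\,G_k(\langle\cdot\rangle)\big)\big\|_\infty=o(\Sigma),\qquad\|v\varpi_k\varphi\|_\HH=o(\Sigma).
\end{equation}

(ii) Integrating the second equality of \eqref{eq:LS} against $f_l$ gives $\int V\psi_{k,\omega}h_l=\int f_le$, that is,
\begin{equation}\label{eq:a}
\frac1{k|\ln k|}\sum_ja_j\int f_jh_l=\int f_le-\int V\varphi h_l .
\end{equation}
If $l\le n_p$, then $\int f_le=ik\,\omega\cdot d_l+o(k)$. By Lemma \ref{lem:h} and \eqref{eq:step1},
$$
\Big|\int V\varphi h_l\Big|\le|m|\,|h_l(0)|+Ck\int|V|\varpi_k|\varphi|=o(k\Sigma),
$$
while the left-hand side of \eqref{eq:a} is $\frac k{4\pi}\big(a_l+o(\Sigma)\big)$. If $l>n_p$, then $\int f_le=O(k^2)$, and $\int V\varphi h_l=O(k^{5/4}\Sigma)$ because $|\varphi|\le k^{-1/2}\Sigma$. The left-hand side is now $\frac k{|\ln k|}\big(a_l+o(\Sigma)\big)$. In both cases,
\begin{equation}\label{eq:step2}
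a_l=4\pi i\,\omega\cdot d_l+o(\Sigma).
\end{equation}

(iii) We show that $m=o(\Sigma)$. Consider a sequence along which $k\to0$, $\omega\to\omega_0$, $1/\Sigma\to\sigma$ and $m/\Sigma\to m_0$. The functions $x\mapsto\psi_{k,\omega}(x/k)/\Sigma$ solve the equation of Lemma \ref{lem:point}. By \eqref{eq:dec} and \eqref{eq:step1}, they are equal to
$$
\frac1\Sigma\,e_{1,\omega}(x)-\frac m\Sigma\,G_1\big(\sqrt{k^2+|x|^2}\big)+o(1)\max\big(1,|x|^{-1/2}\big)+O\Big(\frac1{|\ln k|\sqrt{k^2+|x|^2}}\Big).
$$
On any fixed disc, the $\LL^2$-norm of the last term is $O(|\ln k|^{-1/2})$. These functions therefore converge to $\sigma e_{1,\omega_0}-m_0G_1$ in $\LL^2_{\rm loc}(\R^2)$, and Lemma \ref{lem:point} gives $m_0=0$.

(iv) By (G1), $\|\varpi_kG_k(\langle\cdot\rangle)\|_\infty\le C$. The three previous steps thus give $\Sigma\le C+o(\Sigma)$. Hence $\Sigma$ remains bounded as $k\searrow0$, and every term $o(\Sigma)$ above is $o(1)$.
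\end{proof}

\section{Explicit expression for the wave operator}\label{sec:wave}

We now insert the decomposition \eqref{eq:dec} into the stationary formula for $W_-$. This formula is classical \cite{Yaf92}. We include its short derivation, since $V$ satisfies no pointwise bound.

\begin{Lemma}\label{lem:stat}
For $\eta,\zeta\in C_{\rm c}(\R_+;\hs)$ one has
$$
\big\langle\eta,\F_0(W_--1)\F_0^*\zeta\big\rangle=-\lim_{\varepsilon\searrow0}\int_0^\infty\!\!\int_0^\infty
\frac{\langle\eta(\mu),N(\mu)B(\lambda)\zeta(\lambda)\rangle_\hs}{\mu-\lambda-i\varepsilon}\,\dd\mu\,\dd\lambda .
$$
\end{Lemma}

\begin{proof}
Set $g:=\F_0^*\eta$, $f:=\F_0^*\zeta$ and $z:=\lambda+i\varepsilon$. Writing $W_-$ as an Abel limit and using Plancherel's theorem, we get
$$
\langle g,(W_--1)f\rangle=\lim_{\varepsilon\searrow0}\frac\varepsilon\pi\int_\R\big\langle\big(R(\bar z)-R_0(\bar z)\big)g,R_0(\bar z)f\big\rangle\,\dd\lambda .
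$$
Let $I\subset\R_+$ be a compact interval whose interior contains the support of $\zeta$. One has $\varepsilon\int_{\R\setminus I}\|R_0(\bar z)f\|^2\dd\lambda\to0$, while $\frac\varepsilon\pi\int_\R\|R(\bar z)g\|^2\dd\lambda=\|g\|^2$, and similarly for $R_0$. So only $I$ contributes to the limit. By \eqref{eq:res}, its contribution is
$$
-\int_I\Big\langle\int\frac{N(\mu)^*\eta(\mu)}{\mu-\bar z}\,\dd\mu,\ M(z)^{-1}\int\frac\varepsilon\pi\,\frac{N(\mu)^*\zeta(\mu)}{|\mu-z|^2}\,\dd\mu\Big\rangle_\HH\dd\lambda .
$$
The Cauchy integral in the first entry is bounded in $\LL^2(\R;\HH)$, uniformly in $\varepsilon$. The second entry contains a Poisson integral, and by Theorem \ref{thm:known} it converges to $B\zeta$ in $\LL^2(I;\HH)$. It can therefore be replaced by its limit.
\end{proof}

The function $B$ may be unbounded near $0$. The next lemma compensates its growth by the vanishing of $N(\mu)$, as $\mu\searrow0$, on functions orthogonal to $v$. We set $\lambda_0:=\e^{-1}$.

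\begin{Lemma}\label{lem:fact}
For $\mu,\lambda>0$ one has
\begin{equation}\label{eq:fact}
N(\mu)B(\lambda)=N(\mu)B_0(\lambda)+\Big(\frac\mu\lambda\Big)^{1/4}N_1(\mu)B_1(\lambda)+\Big(\frac\mu\lambda\Big)^{1/2}N_2(\mu)\frac{B_2(\lambda)}{|\ln\lambda|},
\end{equation}
where $B_0(\lambda),B_1(\lambda):\hs\to\HH$, $B_2(\lambda):\hs\to\C^n$, $N_1(\mu):\HH\to\hs$ and $N_2(\mu):\C^n\to\hs$ are bounded measurable $\Sch_2$-valued functions with the following properties.
\begin{itemize}
\item[(a)] $B_1$ and $B_2$ vanish for $\lambda\ge\lambda_0$, where the last two terms are understood to be $0$. As $\lambda\searrow0$, $B_0(\lambda)$ and $B_1(\lambda)$ tend to $0$ in $\Sch_2$, and $B_2(\lambda)$ has a limit $B_2(0)$.
\item[(b)] $N_1$ and $N_2$ are continuous on $[0,\infty]$, $N_1(0)=N_1(\infty)=0$, and $\|N_2(\mu)\|\le C\mu^{-1/2}$.
\item[(c)] $N_2(0)B_2(0)=P_p$.
\end{itemize}
\end{Lemma}

\begin{proof}
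For $\lambda\ge\lambda_0$ we take $B_0:=B$, which is bounded there by Theorem \ref{thm:known} and Lemma \ref{lem:high}. Let now $\lambda<\lambda_0$. By \eqref{eq:LS}, the operator $B(\lambda)$ has the kernel $c_*(uv\psi_{k,\omega})(x)$.

Fix a compactly supported $\phi_0\in\HH$ with $\int v\phi_0=1$, and define a bounded operator on $\HH$ by $Q\phi:=\phi-(\int v\phi)\phi_0$. We split $uv\varphi_{k,\omega}=\phi^{\rm in}+\phi^{\rm out}$ according to whether $k\langle x\rangle\le1$ or $k\langle x\rangle>1$. Then
$$
uv\varphi_{k,\omega}=\big[m(k,\omega)\phi_0+Q\phi^{\rm out}\big]+\lambda^{-1/4}Q\langle\cdot\rangle^{-1/2}\big[\varpi_k\phi^{\rm in}\big].
$$
Since $\phi^{\rm out}=\varpi_k\phi^{\rm out}$, Proposition \ref{prop:low} shows that both brackets tend to $0$ in $\HH$ as $k\searrow0$, uniformly in $\omega$. They remain bounded for the other values of $\lambda<\lambda_0$, because $uv\varphi_{k,\omega}$ is continuous in $(k,\omega)$. We take these brackets, multiplied by $c_*$, as the kernels of $B_0(\lambda)$ and $B_1(\lambda)$. We further set
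\begin{gather*}
[B_2(\lambda)\tau]_j:=2c_*\int_\Sph a_j(k,\omega)\tau(\omega)\,\dd\omega,\\
N_1(\mu):=\mu^{-1/4}N(\mu)Q\langle\cdot\rangle^{-1/2},\qquad
N_2(\mu)\alpha:=\mu^{-1/2}\sum_j\alpha_j\,\F_0(\mu)f_j .
\end{gather*}
Then \eqref{eq:fact} and (a) follow from \eqref{eq:dec} and Proposition \ref{prop:low}.

The kernel of $N_1(\mu)$ is
$$
c_*\big(\sqrt\mu\langle x\rangle\big)^{-1/2}\Big[\e^{-i\sqrt\mu\,\omega\cdot x}-\int\e^{-i\sqrt\mu\,\omega\cdot y}\,v(y)\phi_0(y)\,\dd y\Big]v(x).
$$
Its modulus is at most $C\min(t,1/t)^{1/2}v(x)$ with $t=\sqrt\mu\langle x\rangle$. The claims on $N_1$ follow by dominated convergence. Since $\int f_j=0$ and $\langle\cdot\rangle f_j\in\LL^1$, the same argument applies to $N_2$ and gives $[N_2(0)\alpha](\omega)=-ic_*\sum_j\alpha_j\,\omega\cdot d_j$. The kernel of $N_2(0)B_2(0)$ is therefore $8\pi c_*^2\sum_j(\omega\cdot d_j)(\omega'\cdot d_j)$. As $8\pi c_*^2=1/\pi$, this proves (c).
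\end{proof}

Let $\Ces$ be the operator in $\LL^2(\R_+)$ with kernel
\begin{equation}\label{eq:Ces}
\Ces(\mu,\lambda):=\frac{1_{\{\lambda<\mu<\lambda_0\}}}{\sqrt{\mu\lambda}\,|\ln\lambda|}.
\end{equation}
It acts only on $\LL^2(0,\lambda_0)$. If this space is identified with $\LL^2(1,\infty)$ by the unitary map
\begin{equation}\label{eq:log}
f\mapsto\big(s\mapsto\e^{-s/2}f(\e^{-s})\big),
\end{equation}
then $[\Ces g](s)=\int_s^\infty g(t)\,\dd t/t$. The properties of this operator which we need are proved in Lemma \ref{lem:Ces}.

\begin{Theorem}\label{thm:wave}
Let $V$ satisfy Assumption \ref{ass}, and suppose that $\np<\infty$. Then $\|S(\lambda)-1\|_{\Sch_1}\to0$ as $\lambda\searrow0$, and there exists a compact operator $K$ in $\Hrond$ such that
$$
\F_0(W_--1)\F_0^*=\tfrac12\big(1-\tanh(\pi A_+)\big)\big(S(L)-1\big)-\Ces\otimes P_p+K .
$$
\end{Theorem}

\begin{proof}
The first claim follows from \eqref{eq:S} and from \eqref{eq:fact} with $\mu=\lambda$. For the second one, we insert \eqref{eq:fact} in Lemma \ref{lem:stat} and write $(\mu/\lambda)^\theta=1+\big((\mu/\lambda)^\theta-1\big)$ for $\theta=\frac14$ and $\theta=\frac12$. By \eqref{eq:Pi} we obtain, as forms on $C_{\rm c}(\R_+;\hs)$,
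\begin{equation}\label{eq:three}
\F_0(W_--1)\F_0^*=-2\pi i\Big(N\Pi B_0+N_1\Pi B_1+N_2\Pi\frac{B_2}{|\ln L|}\Big)-N_1Y_1B_1-N_2Y_2B_2,
\end{equation}
where $Y_1$ and $Y_2$ have the scalar kernels
$$
Y_1(\mu,\lambda):=\frac{(\mu/\lambda)^{1/4}-1}{\mu-\lambda},\qquad
Y_2(\mu,\lambda):=\frac{1_{\{\lambda<\lambda_0\}}}{(\sqrt\mu+\sqrt\lambda)\sqrt\lambda\,|\ln\lambda|}.
$$

By (K1), the operator $\Pi$ can be moved to the left of $N$, $N_1$ and $N_2$ at the cost of a compact operator. By \eqref{eq:fact} with $\mu=\lambda$, the first term of \eqref{eq:three} is thus $\Pi\big(S(L)-1\big)$ modulo a compact operator.

The operator $\U Y_1\U^*$ is convolution with the integrable function $(\e^{t/4}-1)/(2\sinh(t/2))$. Hence $Y_1=b(A_+)$ with $b\in C_0(\R)$, and $N_1Y_1$ is compact by (K2).

It remains to consider $N_2Y_2$. For $\mu\ge\lambda_0$ its kernel is bounded in norm by $C\mu^{-1}1_{\{\lambda<\lambda_0\}}(\sqrt\lambda\,|\ln\lambda|)^{-1}$, so that this part is Hilbert--Schmidt. For $\mu<\lambda_0$, the map \eqref{eq:log} transforms $Y_2-\Ces$ into the kernel
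$$
\Big(\frac1{1+\e^{(s-t)/2}}-1_{\{t>s\}}\Big)\frac1t,\qquad s,t>1 .
$$
This kernel is bounded in modulus by $\e^{-|s-t|/2}/t$, and is again Hilbert--Schmidt. So $N_2Y_2B_2-N_2\Ces B_2$ is compact. By Lemma \ref{lem:Ces}(b), the operators $\big(N_2-N_2(0)\big)\Ces$ and $\Ces\big(B_2-B_2(0)\big)$ are compact as well. We conclude with Lemma \ref{lem:fact}(c).
\end{proof}

\section{Topological Levinson's theorem}\label{sec:Lev}

We first take Fredholm indices in Theorem \ref{thm:wave}. We then express the index of the operator $W_S$ defined in \eqref{eq:introW} through the spectral shift function. The case of infinitely many eigenvalues is treated last.

\begin{Proposition}\label{prop:index}
If $V$ satisfies Assumption \ref{ass} and $\np<\infty$, then $W_S$ is a Fredholm operator and
$$
\Index(W_S)+\dim(P_p)=-\np .
$$
\end{Proposition}

\begin{proof}
Since $S(\lambda)\to1$ as $\lambda\searrow0$, the operator $\big(S(L)-1\big)(\Ces\otimes P_p)$ is compact by Lemma \ref{lem:Ces}(b). Theorem \ref{thm:wave} then shows that
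$$
\F_0W_-\F_0^*-W_S\,(1-\Ces\otimes P_p)
$$
is compact. By Theorem \ref{thm:known}, $W_-$ is an isometry of index $-\np$. By Lemma \ref{lem:Ces}(a), $1-\Ces\otimes P_p$ is a Fredholm operator of index $\dim(P_p)$. The claim follows from the additivity of the index.
\end{proof}

We now recall some facts from \cite[Chap.~8]{Yaf92}, which do not require $\np<\infty$. As $vR_0(z)\in\Sch_2$, the difference $R(z)-R_0(z)$ is trace class. There is thus a unique real function $\xi\in\LL^1(\R,\langle\lambda\rangle^{-2}\dd\lambda)$ which vanishes near $-\infty$ and satisfies
$$
\Tr\big(R(z)-R_0(z)\big)=-\int_\R\frac{\xi(\lambda)}{(\lambda-z)^2}\,\dd\lambda .
$$
This spectral shift function obeys the Birman--Kre\u{\i}n formula $\det S(\lambda)=\e^{-2\pi i\xi(\lambda)}$ for a.e.\ $\lambda>0$. It is also monotone in the perturbation: if $V\le\widetilde V$, then $\xi\le\widetilde\xi$ a.e. The next lemma is proved in \cite[Sec.~9.1]{Yaf10} under pointwise bounds on $V$, and the usual argument carries over.

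\begin{Lemma}\label{lem:ssf}
The function $\xi$ has a continuous representative on $\R_+$, and $\lim_{\lambda\to\infty}\xi(\lambda)=\frac1{4\pi}\int V$.
\end{Lemma}

\begin{proof}
Consider the regularized determinant $\mathcal D(z):=\det_2\big(1+uvR_0(z)v\big)$. By (G1), Theorem \ref{thm:known} and Lemma \ref{lem:high}, it is continuous and non-zero on $\{\im z>0\}\cup\R_+$, and it tends to $1$ at infinity. We choose the branch of $\ln\mathcal D$ which tends to $0$ at infinity. This branch is real for large negative $z$. By \eqref{eq:res},
$$
(\ln\mathcal D)'(z)=\Tr\big(M(z)^{-1}vR_0(z)^2v\big)-\Tr\big(uvR_0(z)^2v\big)=\int_\R\frac{\xi_2(\lambda)}{(\lambda-z)^2}\,\dd\lambda,
$$
with $\xi_2:=\xi-\big(\frac1{4\pi}\int V\big)1_{\R_+}$. Integrating from a large negative $z$, we see that $\frac1\pi\im\ln\mathcal D$ is the Poisson integral of $\xi_2$. Hence $\xi_2(\lambda)=\frac1\pi\im\ln\mathcal D(\lambda)$ for a.e.\ $\lambda>0$.
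\end{proof}

\begin{Proposition}\label{prop:wind}
If $\np<\infty$, then $\xi(0+):=\lim_{\lambda\searrow0}\xi(\lambda)$ exists and is equal to $\Index(W_S)$.
\end{Proposition}

\begin{proof}
Since $\xi$ is continuous and $\det S(\lambda)\to1$ as $\lambda\searrow0$, the limit exists and is an integer. By Lemma \ref{lem:high} and Theorem \ref{thm:wave}, the function $\widetilde S(t):=S(\e^t)$ satisfies $\widetilde S-1\in C_0(\R;\Sch_2)$. One has
$$
{\det}_2S(\lambda)=\exp\Big(-2\pi i\xi(\lambda)-\Tr\big(S(\lambda)-1\big)\Big).
$$
The exponent is continuous. It tends to $-2\pi i\xi(0+)$ at $0$, and to $0$ at $\infty$ by Lemmas \ref{lem:high} and \ref{lem:ssf}. The loop $\det_2\widetilde S$ therefore has winding number $\xi(0+)$, counted anticlockwise.

Let $P_\pm$ be the spectral projections of $D$ for the positive and the negative half-line. By (K2), the operator $\U W_S\U^*$ differs from $P_++P_-\widetilde S$ by a compact operator. Let $\pi_\nu$ be finite rank orthogonal projections in $\hs$ which converge strongly to $1$, and set $S_\nu:=1+\pi_\nu(\widetilde S-1)\pi_\nu$. Then $S_\nu-\widetilde S\to0$ in $\Sch_2$, uniformly on $\R$. For large $\nu$, the function $S_\nu$ is thus invertible, the operator $P_++P_-S_\nu$ has the same index as $W_S$, and $\det_2S_\nu$ has winding number $\xi(0+)$. The same holds for $\det S_\nu$, since $\Tr(S_\nu-1)\in C_0(\R)$.

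Finally, $P_++P_-S_\nu$ is triangular, with diagonal entries $1$ and $P_-S_\nu P_-$. By the Gohberg--Kre\u{\i}n theorem \cite{GK}, the matrix Wiener--Hopf operator $P_\pm S_\nu P_\pm$ on the range of $P_\pm$ has index equal to $\mp$ the winding number of $\det S_\nu$. Hence $\Index(W_S)=\xi(0+)$.
\end{proof}

We arrive at the main result, in which nothing is assumed about the spectrum of $H$.

\begin{Theorem}\label{thm:main}
If $V$ satisfies Assumption \ref{ass}, then the following equalities hold in $\Z\cup\{-\infty\}$:
\begin{equation}\label{eq:xi0}
\lim_{\lambda\searrow0}\xi(\lambda)=-\np-\dim(P_p)
\end{equation}
and
$$
\frac1{2\pi}\Big[\arg\det S(\lambda)\Big]_{\lambda=0}^{\lambda=\infty}+\frac1{4\pi}\int_{\R^2}V(x)\,\dd x+\dim(P_p)=-\np .
$$
\end{Theorem}

\begin{proof}
By the Birman--Kre\u{\i}n formula and Lemma \ref{lem:ssf}, the two equalities are equivalent. If $\np<\infty$, then \eqref{eq:xi0} follows from Propositions \ref{prop:index} and \ref{prop:wind}.

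Suppose that $\np=\infty$. By Theorem \ref{thm:known}, Proposition \ref{prop:zero} and Corollary \ref{cor:finite}, infinitely many eigenvalues are negative. Define $V^R(x):=V(x)$ for $|x|<R$ and $V^R(x):=\max(V(x),0)$ otherwise. Since $|V^R|\le|V|$, this potential satisfies Assumption \ref{ass}. The form of $H^R:=H_0+V^R$ is bounded from below by $\int_{|x|<R}\big(|\nabla f|^2+V|f|^2\big)$. The latter form is non-negative on a subspace of finite codimension, because the Neumann realization of $-\Delta+V$ in a disc has discrete spectrum. So $H^R$ has a finite number $n(R)$ of negative eigenvalues, and the first part of the proof applies to it. From $V\le V^R$ and the monotonicity of the spectral shift function we infer that
$$
\limsup_{\lambda\searrow0}\xi(\lambda)\le-n(R).
$$
On every finite-dimensional subspace of $\HH^1$, the form of $H^R$ converges to the form of $H$ as $R\to\infty$. By the min-max principle $n(R)\to\infty$, and so $\xi(\lambda)\to-\infty$.
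\end{proof}

\begin{Corollary}
Let $V$ satisfy Assumption \ref{ass}. Then $H$ has finitely many eigenvalues if and only if $S(\lambda)-1$ converges in trace norm as $\lambda\searrow0$, and in that case the limit is $0$.
\end{Corollary}

\begin{proof}
One implication is contained in Theorem \ref{thm:wave}. If $\np=\infty$, then $\xi$ is continuous and tends to $-\infty$, so that $\det S(\lambda)=\e^{-2\pi i\xi(\lambda)}$ has no limit.
\end{proof}

\begin{Remark}
Assumption \ref{ass} allows two phenomena which do not occur for $\rho>2$. Firstly, if $V(x)=-c\,(|x|\ln|x|)^{-2}$ for large $|x|$ with $c>1/4$, then $\np=\infty$. Indeed, in the variable $t=\ln|x|$, the form of $H$ on radial functions supported far from the origin is $2\pi\int(|f'|^2-ct^{-2}|f|^2)\,\dd t$. Secondly, the function $\psi(x)=1/\ln(\e+|x|^2)$ solves $\Delta\psi=V\psi$ for a smooth potential which is $O\big((|x|\ln|x|)^{-2}\big)$. This solution vanishes at infinity but does not belong to $\NN$, and it is not counted in Theorem \ref{thm:main}.
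\end{Remark}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{Theorem}{0}

We first check the sufficient conditions announced in the Introduction.

\begin{Lemma}
Let $V\in\LL^1\cap\LL^q$ with $q>1$. Then \eqref{eq:ass} holds in each of the following cases:
\begin{itemize}
\item[(a)] $V(x)=O(|x|^{-2})$ at infinity,
\item[(b)] $|V(x)|\le W(|x|)$ with $\int_0^\infty W(r)\,r\,\dd r<\infty$,
\item[(c)] $\ln(2+|x|)\,V\in\LL^1$.
\end{itemize}
\end{Lemma}

\begin{proof}
On the domain of integration in \eqref{eq:ass} one has $|y|>|x|/2$. In case (a), the integral of $\ln^2\big(\frac{|x|}{|x-y|}\big)|V(y)|$ over this domain is bounded for large $|x|$. By the Cauchy--Schwarz inequality, the integral in \eqref{eq:ass} is then at most $C\big(\int_{|y|>|x|/2}|V|\big)^{1/2}$. In case (b), we use $|x-y|\ge|x||\sin\theta|$, where $\theta$ is the angle between $x$ and $y$. This gives the bound $\int_0^{2\pi}\big|\ln|\sin\theta|\big|\,\dd\theta\int_{|x|/2}^\infty W(r)\,r\,\dd r$. In case (c), we use $\ln\frac{|x|}{|x-y|}\le\ln(2|y|)+\ln_+\frac1{|x-y|}$, and apply H\"older's inequality to the second term.
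\end{proof}

Part (a) of the last lemma is a variant of a result of Brown, Halmos and Shields \cite{BHS}.

\begin{Lemma}\label{lem:Ces}
The operator $\Ces$ defined in \eqref{eq:Ces} is bounded, and has the following properties.
\begin{itemize}
\item[(a)] $1-\Ces$ is surjective and has a one-dimensional kernel.
\item[(b)] Let $Z$ be a bounded measurable function on $\R_+$ whose values are operators from $\C^r$ to a Hilbert space, with $\|Z(\lambda)\|\to0$ as $\lambda\searrow0$. Then $Z(\Ces\otimes1_{\C^r})$ and $(\Ces\otimes1_{\C^r})Z^*$ are compact.
\end{itemize}
\end{Lemma}

\begin{proof}
We work in $\LL^2(1,\infty)$, where the kernel of $\Ces$ is $1_{\{t>s\}}/t$. Boundedness is Hardy's inequality. The operators $\Ces\Ces^*$ and $\Ces+\Ces^*$ both have the kernel $1/\max(s,t)$, so that $(1-\Ces)(1-\Ces)^*=1$. The equation $g=\Ces g$ implies $g'(s)=-g(s)/s$, and $g(s)=1/s$ is indeed a solution. This proves (a). For (b), note that $1_{(1,R)}\Ces$ and $\Ces1_{(1,R)}$ are Hilbert--Schmidt for every $R$, while $Z$ is uniformly small on the set corresponding to $(R,\infty)$ when $R$ is large.
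\end{proof}

\end{document}
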